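# Universality of Zero Transfer in Continuous Time Quantum Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine which conditions on edge phases can occur as the condition for zero transfer in a chiral quantum walk. Sett, Pan, Falloon and Wang found one such condition, a vanishing sum of phases, for graphs made of paths of equal length. We show that every finite system of integer polynomial equations in the phases is the necessary and sufficient condition for zero transfer on some bipartite series-parallel graph, and that no other conditions arise on any graph. We then prove that deciding whether a graph admits zero transfer is complete for the existential theory of the reals, and is NP-complete for signed, oriented and mixed graphs. Unless P = NP, the characterisation of these graphs sought by Chaves, Chagas and Coutinho therefore cannot be efficiently testable. The problem remains NP-hard when an inverse polynomial leakage of probability is tolerated.

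## I. Introduction

Continuous time quantum walks were introduced by Farhi and Gutmann [1] and are universal for quantum computation [2]. They also describe an excitation moving through a network of coupled sites, where one may wish to keep it away from a chosen site. Interference can do this exactly if the couplings carry phases, as in the Aharonov–Bohm cages of Vidal et al. [3]. A walk with such phases is called chiral, and the vanishing of a transition amplitude at all times is called zero transfer.

Zimborás et al. observed zero transfer between opposite vertices of even cycles [4]. Sett et al. extended this to any number of paths of equal length, joined at one or both ends. They showed that it suffices for the phase factors of the paths to sum to zero [5]. Coutinho and Godsil gave further signed examples [6], and Frigerio and Paris studied phases that confine a walker to the neighbourhood of its starting vertex [7]. Chaves et al. treated even cycles with arbitrary phases of total $\pi$, and proposed the problem of characterising all graphs that admit zero transfer [8].

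More recently, Song and Lin gave necessary and sufficient tests for zero transfer in a given mixed graph and applied them to oriented circulants [9]. These tests take the phases as input. They leave open which graphs have suitable phases, and what the set of suitable phases can be.

In this paper we address both questions. We begin by extending the condition of [5] to a necessary and sufficient one for paths of arbitrary lengths. We then show that hanging small-depth trees on the graphs of [5] produces every system of homogeneous integer linear equations. One further type of branch produces every system of integer polynomial equations, which is our main result (Result 3). Finally we determine the complexity of recognising the graphs that admit zero transfer.

Encoding polynomials by small devices for addition and multiplication is the strategy of the universality theorems of Mnëv [10] and of Kapovich and Millson [11]. Polygon linkages have also appeared in the study of magnetic eigenvalues on graphs [12]. Our contribution is a set of devices that work for quantum walks with couplings of modulus one and introduce no extra solutions.

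## II. Theory

### A. Graph Theory

Let $G$ be a finite, simple, connected graph with $|G|$ vertices, and fix two non-adjacent vertices $a$ and $b$. A *branch* is a connected component of $G-\{a,b\}$. A graph is *series-parallel* if it has no $K_4$ minor. Such graphs are planar.

A *bundle* is obtained from disjoint rooted trees by joining every root to both $a$ and $b$. Its *depth* is the largest distance from a tree vertex to its root. Bundles are bipartite and series-parallel. Those of depth zero are the graphs of [5] formed from three-vertex paths joined at both ends.

For a vertex $v$ of a rooted tree, let $A_v$ be the adjacency matrix of the subtree formed by $v$ and its descendants. Put $f_v(x)=\langle v|(x-A_v)^{-1}|v\rangle$. Block inversion gives the standard recursion

$$f_v(x)=\Big(x-\sum_{u\text{ child of }v}f_u(x)\Big)^{-1}.\tag{1}$$

Throughout we write $y=x^2$. If a tree has depth at most two and the children of its root carry $k_1,\dots,k_m\ge0$ leaves, then at the root

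$$x f(x)=\Big(1-\sum_{l=1}^m\frac1{y-k_l}\Big)^{-1}.\tag{2}$$

### B. Chiral Quantum Walks

Let $\mathbb T$ be the set of complex numbers of modulus one. A *chiral Hamiltonian* on $G$ is a Hermitian matrix $H$ with $H_{uv}\in\mathbb T$ for adjacent $u,v$ and $H_{uv}=0$ otherwise. It is *signed*, *oriented* or *mixed* if its non-zero entries lie in $\{\pm1\}$, $\{\pm i\}$ or $\{1,\pm i\}$ respectively. Put $U(t)=e^{-iHt}$ and $R(x)=(x-H)^{-1}$.

There is *zero transfer* between $a$ and $b$ if $U_{ba}(t)=0$ for all $t$. By power series expansion and the Cayley–Hamilton theorem, this is equivalent to $R_{ba}\equiv0$, and also to

$$(H^k)_{ba}=0\qquad(1\le k<|G|),\tag{3}$$

as in [6, 9]. The condition is symmetric in $a$ and $b$.

The *weight* of a walk $v_0,\dots,v_k$ is $H_{v_kv_{k-1}}\cdots H_{v_1v_0}$, and the weight of a cycle is its *flux*. A *gauge transformation* conjugates $H$ by a diagonal unitary matrix. It preserves fluxes and transition probabilities, and it can make all weights on a given forest equal to 1. The gauge classes thus form a torus, whose coordinates are the fluxes of the fundamental cycles of a spanning tree.

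Let $Z(G)$ be the set of gauge classes with zero transfer between $a$ and $b$. By Eq. (3), $Z(G)$ is the common zero set of finitely many Laurent polynomials with integer coefficients.

We need two standard consequences of block inversion. Let $K$, $\alpha$ and $\beta$ be the restrictions of $H$, $H|a\rangle$ and $H|b\rangle$ to $G-\{a,b\}$. The block of $R(x)$ on $\{a,b\}$ is the inverse of

$$S(x)=xI_2-(\alpha\ \ \beta)^\dagger(x-K)^{-1}(\alpha\ \ \beta),$$

and hence

$$R_{ba}(x)=\frac{T(x)}{\det S(x)},\qquad T(x)=\beta^\dagger(x-K)^{-1}\alpha.\tag{4}$$

Zero transfer is therefore equivalent to $T\equiv0$. Since $K$ is block diagonal, $T$ is a sum of contributions from the separate branches.

Next, suppose a tree with root $v$ is attached to the rest of a graph only by the edge $vv'$, and $u$ lies outside this tree. The rows of $(x-H)R|u\rangle=|u\rangle$ indexed by the tree give

$$R_{vu}=f_v\,H_{vv'}R_{v'u}.\tag{5}$$

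## III. Zero Transfer Conditions

### A. Paths of Arbitrary Length

Suppose $G$ consists of internally disjoint paths from $a$ to $b$, where path $p$ has $\ell_p\ge2$ edges and weight $z_p$. Let $\phi_k$ be the characteristic polynomial of the path with $k$ vertices. The end-to-end entry of the resolvent of that path is $1/\phi_k$, so

$$T=\sum_p \frac{z_p}{\phi_{\ell_p-1}}.$$

The largest zero of $\phi_k$ is $2\cos(\pi/(k+1))$, which increases strictly with $k$. Each $1/\phi_k$ thus has a pole that no earlier one has, and these functions are linearly independent.

If the paths are joined only at $b$, let the initial state $|\psi\rangle$ have amplitude $c_p$ at the free end of path $p$ and vanish elsewhere. Block inversion at $b$ gives $\langle b|R|\psi\rangle=R_{bb}\sum_pc_pz_p/\phi_{\ell_p}$, and the same argument applies.

Finally, $m\ge1$ elements of $\mathbb T$ can sum to zero exactly when $m\ge2$. Hence we have the following.

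**Result 1.** *For paths joined at both ends, zero transfer holds if and only if $\sum_{p:\ell_p=\ell}z_p=0$ for every $\ell$. Suitable phases exist if and only if no length occurs exactly once. For paths joined only at $b$, the walker is never found at $b$ if and only if $\sum_{p:\ell_p=\ell}c_pz_p=0$ for every $\ell$.*

Equal lengths and equal amplitudes give the condition of [5].

### B. Linear Conditions

For a bundle, let $z_p$ be the weight of the path from $a$ to $b$ through the $p$th root. We call it the weight of the $p$th tree. These weights can be chosen independently, and

$$F(y):=xT(x)=\sum_pz_p\,xf_p(x).\tag{6}$$

A star with $k$ leaves, rooted at its centre, has $xf=y/(y-k)$. These functions are linearly independent for $k=0,1,2,\dots$. A bundle of depth at most one therefore admits zero transfer between $a$ and $b$ exactly when no star occurs just once.

At depth two, different trees can share poles. Fix an integer $\Lambda$, put $\lambda_s=\Lambda+4s$ for $s\in\mathbb Z$, and call the point $y=\lambda_s$ *level* $s$. We use two kinds of tree whose poles lie at levels. Trees with integer squared eigenvalues are familiar from the study of integral trees [13].

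The *clamp* $\mathrm{Cl}(s,r)$ has a root with $r$ children, each carrying $\lambda_s-r$ leaves. By Eq. (2),

$$xf=1+\frac r{y-\lambda_s}.\tag{7}$$

For $s<s'$ and $d=s'-s$, the root of the *link* $\mathrm{Lk}(s,s')$ has $3d$ children carrying $\lambda_s-2d$ leaves each, and $d$ children carrying $\lambda_s+2d$ leaves each. With $\eta=y-\lambda_s$ we have

$$1-\frac{3d}{\eta+2d}-\frac d{\eta-2d}=\frac{\eta(\eta-4d)}{\eta^2-4d^2},$$

and hence

$$xf=1+\frac d{y-\lambda_s}+\frac{3d}{y-\lambda_{s'}}.\tag{8}$$

Now let $B$ be an $m\times n$ matrix of non-negative integers, and assign distinct levels $\nu_1,\dots,\nu_m>n$ to its rows. Let $c_j$ be the sum of column $j$, and put $c=\max_jc_j$ and $\nu=\max_h\nu_h$. We form a bundle with one group of trees for each column. Group $j$ consists of:

- $B_{hj}$ copies of $\mathrm{Lk}(-j,\nu_h)$ and $B_{hj}$ copies of $\mathrm{Lk}(j,\nu_h)$, for every row $h$;
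- $2(c-c_j)+1$ copies of $\mathrm{Lk}(-j,j)$;
- one clamp at each of the levels $j$ and $-j$, with $r$ equal to the sum of the residues in Eq. (8) of all links at that level.

Each group has $2c+1$ links and two clamps. We have $d\le2\nu$ and $r\le6\nu(2c+1)$, so the choice $\Lambda=50(c+1)\nu$ makes all the numbers of leaves positive. The size of the bundle is polynomial in $c$ and $\nu$.

Only group $j$ has poles at the levels $\pm j$. Consider one of these levels. Let the links with a pole there have weights $\zeta_l$ and residues $r_l\ge1$, and let the clamp have weight $-w$. The residue of $F$ at this level is $\varrho=\sum_lr_l(\zeta_l-w)$, so

$$\sum_lr_l|\zeta_l-w|^2=-2\operatorname{Re}(\bar w\varrho).\tag{9}$$

Thus $\varrho=0$ exactly when every $\zeta_l$ equals $w$. Every link in the group has a pole at $j$ or $-j$, and at least one has a pole at both. It follows that $F$ has no poles at the levels $\pm1,\dots,\pm n$ if and only if, for some $z\in\mathbb T^n$,

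$$\text{all links of group }j\text{ have weight }z_j\text{ and both its clamps have weight }-z_j.\tag{10}$$

When (10) holds, the links $\mathrm{Lk}(-j,\nu_h)$ and $\mathrm{Lk}(j,\nu_h)$ together have residue $[3(\nu_h+j)+3(\nu_h-j)]z_j=6\nu_hz_j$ at level $\nu_h$. Therefore

$$F(y)=(2c-1)\sum_{j=1}^nz_j+\sum_{h=1}^m\frac{6\nu_h\,(Bz)_h}{y-\lambda_{\nu_h}}.\tag{11}$$

It remains to allow negative coefficients and to remove the constant term. Given any homogeneous linear system with integer coefficients, introduce for each unknown $z_j$ a *partner* $z_j'$ and the equation $z_j+z_j'=0$. Replace every term $-kz_j$ with $k>0$ by $kz'_j$. The resulting matrix $B$ is non-negative, its solutions correspond one-to-one to the original ones, and the partner equations force the sum of all unknowns to vanish. Taking $\nu_h=n+h$ in Eq. (11) gives the following.

**Result 2.** *Every homogeneous linear system with integer coefficients is realised by a bundle of depth two, in the following sense. Each tree is labelled by an unknown or its negative, and every unknown occurs as a label. Zero transfer between $a$ and $b$ holds if and only if the weights of the trees are the values of their labels at a solution with all unknowns in $\mathbb T$. The bundle can be constructed in time polynomial in the size of the system, with coefficients written in unary.*

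### C. Polynomial Conditions

We next construct a branch that multiplies phases. Let $Q$ be the tree whose root $o$ has 48 children, each of which has 16 children. Fix a child $u$ of $o$, and a grandchild $v$ of $o$ that is not a child of $u$. Write $\Gamma(\eta)=(\eta-A_Q)^{-1}$, where $A_Q$ is the adjacency matrix. Eqs. (1) and (5) give

$$\begin{aligned}
\Gamma_1&:=\Gamma_{oo}=\frac{\eta^2-16}{\eta(\eta^2-64)},&\qquad \Gamma_2&:=\Gamma_{ou}=\frac1{\eta^2-64},\\
\Gamma_3&:=\Gamma_{vo}=\frac1{\eta(\eta^2-64)},& \Gamma_4&:=\Gamma_{vu}=\frac1{(\eta^2-16)(\eta^2-64)}.
\end{aligned}\tag{12}$$

These four functions are linearly independent. Indeed, only $\Gamma_4$ has a pole at $\eta=4$, and the other three have numerators $\eta^2-16$, $\eta$ and $1$ over the denominator $\eta(\eta^2-64)$. All four vanish at infinity and have only simple poles, so

$$\Gamma_k(\eta)=\sum_{l=-2}^2\frac{\rho_{lk}}{\eta-4l}\tag{13}$$

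for fixed rational numbers $\rho_{lk}$. Let $D$ be a common denominator of these numbers.

For a level $s$ with $\lambda_s\ge50$, the *multiplier* $M(s)$ is built as follows. Subdivide each edge of $Q$ once. Attach leaves to each original vertex of $Q$ until its degree is $\lambda_s$. Choose distinct leaves $o',o''$ at $o$, a leaf $u'$ at $u$ and a leaf $v'$ at $v$. Join $a$ to $o'$ and $u'$, and join $b$ to $o''$ and $v'$.

There are four paths from $a$ to $b$ through this branch. They enter and leave at $(o',o'')$, $(u',o'')$, $(o',v')$ and $(u',v')$, and we denote their weights by $w_1,w_2,w_3,w_4$ in this order. Choose a gauge in which the edges of the tree have weight 1. Each $w_k$ is then the product of the weights of its first and last edges. The quadruples that occur are therefore exactly those in $\mathbb T^4$ with

$$w_1w_4=w_2w_3.\tag{14}$$

The original vertices of $Q$ form one side of the bipartition of the tree. On this side the square of the adjacency matrix is $\lambda_sI+A_Q$, so the corresponding block of the resolvent of the tree is $x\,\Gamma(y-\lambda_s)$. By Eq. (5), the entry between two distinct leaves is $x^{-2}$ times the entry between their neighbours. The contribution of $M(s)$ to $F=xT$ is therefore

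$$\sum_{k=1}^4w_k\,\Gamma_k(y-\lambda_s).\tag{15}$$

It has no constant term, and its poles lie at the levels $s-2,\dots,s+2$.

Now consider a system consisting of homogeneous integer linear equations and *product equations*

$$z_{j_1}z_{j_4}=z_{j_2}z_{j_3},\tag{16}$$

where repeated indices are allowed. Add partners as before, and let $n$ be the resulting number of unknowns. Using the levels $n+1,n+2,\dots$ in order, reserve one level for each linear equation and five consecutive levels for each product equation.

For a product equation with levels $s-2,\dots,s+2$, put $P=6D\prod_{l=-2}^2(s+l)$. For each $l=-2,\dots,2$, the linear form

$$-\frac P{6(s+l)}\sum_{k=1}^4\rho_{lk}z_{j_k}\tag{17}$$

has integer coefficients. Rewrite it with partners so that its coefficients are non-negative, and append it to $B$ as the row at level $s+l$. Let $G$ be the bundle of this enlarged matrix, together with $P$ copies of $M(s)$ for each product equation. The rows do not depend on $\Lambda$, so $\Lambda\ge50$ can be fixed last, as before. The size of $G$ is polynomial in that of the system.

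We now solve $F\equiv0$. The multipliers have no poles at the levels $\pm j$, so (10) is necessary. They have no poles at the levels of the linear equations either. By Eq. (11) those equations are necessary, including the partner equations.

Assume these conditions. The constant term of $F$ then vanishes, and each appended row takes the value (17). By Eqs. (11), (13) and (15), $F$ is the sum over the product equations of

$$\sum_{k=1}^4\big(W_k-Pz_{j_k}\big)\,\Gamma_k(y-\lambda_s),$$

where $W_k$ is the sum of $w_k$ over the $P$ copies of $M(s)$. Different product equations have disjoint sets of poles, and the $\Gamma_k$ are independent. Thus $F\equiv0$ exactly when $W_k=Pz_{j_k}$ in every case.

A sum of $P$ elements of $\mathbb T$ has modulus $P$ only if they are all equal. The last condition therefore says that

$$w_k=z_{j_k}\quad(k=1,\dots,4)\quad\text{in every copy of }M(s).\tag{18}$$

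By Eq. (14), this can be arranged exactly when Eq. (16) holds. We conclude that $H$ has zero transfer if and only if its path weights are given by (10) and (18) for a solution $z$ of the whole system.

Finally, take finitely many integer Laurent polynomials in $\xi_1,\dots,\xi_q$, and let $X\subseteq\mathbb T^q$ be their common zero set. After multiplying by monomials we may assume that they are polynomials. Introduce unknowns $z_0,\dots,z_q$, with $\xi_j=z_j/z_0$. Build up each required monomial $\mu$ by successive multiplications, using product equations

$$z_0\,z_{\mu\mu'}=z_\mu z_{\mu'}.$$

Here the constant monomial is represented by $z_0$ and the monomial $\xi_j$ by $z_j$. These equations force $z_\mu=z_0\,\mu(\xi)$, and each polynomial equation becomes a homogeneous linear equation in the $z_\mu$. The solutions with $z_0=1$ thus correspond one-to-one to the points of $X$.

Let $G$ be the graph of this system. Choose a gauge in which all edges inside branches have weight 1, as do the edges from $a$ to the roots and to the vertices $o'$. The remaining entries of $H$ are the weights of the links and clamps and, in each multiplier, $H_{bo''}=w_1$, $H_{bv'}=w_3$ and $H_{u'a}=w_2/w_1$, together with their conjugates.

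If $H$ has zero transfer, a change of gauge at $b$ makes $z_0=1$. Every non-zero entry of $H$ is then a fixed Laurent monomial in $\xi$, up to a fixed sign. Moreover, $\xi_j$ is the flux of the 4-cycle through $a$, $b$ and the roots of two links of weights $z_j$ and $z_0$. So each point of $X$ corresponds to exactly one class in $Z(G)$.

After its pendant trees are removed, $G$ consists of parallel pieces between $a$ and $b$. Each piece is a path of length two, or two even cycles in series meeting at $o$. All paths from $a$ to $b$ have even length. Thus $G$ is series-parallel and bipartite. Together with Eq. (3), this proves our main result.

**Result 3 (universality).** *Let $X\subseteq\mathbb T^q$ be the common zero set of finitely many Laurent polynomials with integer coefficients. There is a connected, bipartite, series-parallel graph $G$, with vertices $a,b$ at distance two, and there are $q$ four-cycles in $G$ whose fluxes map $Z(G)$ bijectively onto $X$. On $Z(G)$ every other flux is a fixed Laurent monomial in these, up to a fixed sign. In particular the bijection is a homeomorphism. Conversely, $Z(G)$ is a zero set of this kind for every graph.*

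## IV. Examples

Consider the nine-vertex graph in which $a$ and $b$ are joined by three paths of length two and two paths of length three. By Result 1, zero transfer holds exactly when the long paths have opposite weights and the short paths have weights $z$, $e^{2\pi i/3}z$, $e^{4\pi i/3}z$ in some order. Some short path and some long path then form a 5-cycle with non-real flux $\chi$.

Let $u$ be the middle vertex of this short path, and let $v$ be the neighbour of $a$ on this long path. There is exactly one walk of length two from $u$ to $v$, and exactly one of length three. With a suitable orientation of the cycle, the Taylor series gives

$$|U_{vu}(t)|^2=\frac{t^4}4+\frac{\operatorname{Im}\chi}6\,t^5+O(t^6).$$

This is not even in $t$, whereas $|U_{uv}(t)|=|U_{vu}(-t)|$. The time reversal symmetry $|U_{uv}(t)|=|U_{vu}(t)|$ therefore fails. Sett et al. showed that zero transfer can coexist with this symmetry [5]. On the present graph, zero transfer between $a$ and $b$ requires breaking it.

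Next consider the 13-vertex bundle with the following five trees. The first is a three-vertex path rooted at an end. The second and third are three-vertex paths rooted at the middle, and the last two are single vertices. Eqs. (2) and (6) give

$$F(y)=\sum_{p=1}^5z_p+\frac{z_1+2z_2+2z_3}{y-2}.$$

With $z_1=1$, zero transfer is equivalent to $z_2+z_3=z_4+z_5=-\tfrac12$, that is,

$$\{z_2,z_3\}=\{z_4,z_5\}=\Big\{\frac{-1\pm i\sqrt{15}}4\Big\}.$$

Since $z_2+\bar z_2=-\tfrac12$ is not an algebraic integer, $z_2$ is not a root of unity. This graph admits zero transfer between $a$ and $b$, but never with all phase angles rational multiples of $\pi$.

Result 3 gives many more examples. The equation $\xi^{2^k}+1=0$ needs only $k$ squarings. It yields a graph of size polynomial in $k$ for which $Z(G)$ has exactly $2^k$ points, each with a flux that is a primitive $2^{k+1}$th root of unity.

Likewise, let $Y\subset\mathbb R^q$ be any compact zero set of rational polynomials, rescaled to lie in $(-2,2)^q$. Substituting $\xi_j+\xi_j^{-1}$ for its coordinates gives a graph for which $Z(G)$ is homeomorphic to $2^q$ disjoint copies of $Y$.

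## V. Complexity and the Addition of Leakage

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the real solvability of a system of integer polynomial equations and inequalities. It contains NP. We use two published results.

1. It is $\exists\mathbb R$-complete to decide whether the vertices of a graph can be placed in the plane, with coincidences allowed, so that every edge has length one [14].
2. Positive one-in-three satisfiability is NP-complete [15]. Here one is given triples of Boolean variables, and asks for an assignment that makes exactly one variable in each triple true.

The existence of a chiral Hamiltonian with zero transfer is a problem in $\exists\mathbb R$. Indeed, if the vectors $H^k|a\rangle$ are taken as additional unknowns, Eq. (3) and the conditions $|H_{uv}|^2=1$ become polynomially many real equations of degree at most two. The signed, oriented and mixed versions lie in NP, since Eq. (3) can be checked in Gaussian integers. The same holds if the pair of vertices is not specified.

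For hardness, take an instance of the first problem and orient its edges. A placement exists exactly when there are edge vectors $z_e\in\mathbb T$ whose signed sum around each fundamental cycle vanishes. Result 2 turns this linear system into a bundle in polynomial time.

For the second problem, take a reference unknown $z_0$ and an unknown $z_j$ for each variable. For each triple $\{j,k,l\}$ impose

$$z_0+z_j+z_k+z_l=0.$$

Solutions in $\{\pm1\}$ give exactly the satisfying assignments, with variable $j$ true when $z_j=z_0$. A solution in $\{\pm1,\pm i\}$ gives one in $\{\pm1\}$ through the real-linear map $z\mapsto\operatorname{Re}z+\operatorname{Im}z$. The possible weights of a tree in a bundle are $\pm1$ in the signed and oriented cases, and $\pm1,\pm i$ in the mixed case. Result 2 therefore gives NP-hardness in all three cases.

To remove the need to specify the pair, attach one extra leaf to $a$ in any bundle. This does not change $T$. We claim that zero transfer between any two vertices now implies zero transfer between $a$ and $b$.

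By Eq. (5), a vertex of the pair that lies in a pendant tree can be replaced by its parent, provided the other vertex is not its descendant. If the other is its descendant, we move that one instead. The two never coincide, because $R_{uu}\not\equiv0$. We arrive at a non-adjacent pair among $a$, $b$ and the roots, so it suffices to exclude a pair of roots $p,q$.

Choose a gauge in which the edges at $a$ have weight 1, and let $\sigma$ be the sum of the functions $f$ over all roots. For large real $x$, block inversion gives

$$S=\begin{pmatrix}x-\sigma-1/x&-\bar T\\-T&x-\sigma\end{pmatrix},\qquad R_{pq}=f_pf_q\,\begin{pmatrix}1&\bar z_p\end{pmatrix}S^{-1}\begin{pmatrix}1\\z_q\end{pmatrix}.$$

If $R_{pq}\equiv0$, then

$$(1+\bar z_pz_q)(x-\sigma)+z_q\bar T+\bar z_pT-\frac{\bar z_pz_q}x=0.$$

Letting $x\to\infty$ gives $z_q=-z_p$. The real part of the left side is then $1/x$, a contradiction. Hence we have the following.

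**Result 4.** *Deciding whether a graph has a chiral Hamiltonian with zero transfer between two given vertices is $\exists\mathbb R$-complete. For signed, oriented or mixed Hamiltonians it is NP-complete. These statements hold already for bundles of depth two. They also hold, on connected bipartite series-parallel graphs, for zero transfer between an unspecified pair of vertices.*

Depth two is optimal unless P = NP, since bundles of smaller depth were classified in Section III B.

In practice a small leakage to $b$ may be acceptable, so we now show that hardness does not depend on exact cancellation. Given an instance of one-in-three satisfiability, take an unknown $g$, and unknowns $u_j,v_j$ for each variable $j$ and for $j=0$. Impose

$$g+u_j+v_j=0\ \text{ for every }j,\qquad 2g+u_0+u_j+u_k+u_l=0\ \text{ for every triple }\{j,k,l\}.\tag{19}$$

Rotate all unknowns so that $g=1$. The first equations say that $u_j=-\frac12+i\frac{\sqrt3}2\sigma_j$ and $v_j=\bar u_j$, with $\sigma_j=\pm1$. The left side of a triple equation then vanishes if exactly one of $\sigma_j,\sigma_k,\sigma_l$ equals $\sigma_0$. Otherwise it has modulus at least $\sqrt3$. A satisfiable instance therefore gives, by Result 2, a bundle that admits zero transfer.

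Suppose the instance is unsatisfiable. By compactness there is an absolute constant $\delta\in(0,1]$ such that $|1+u+v|<\delta$, with $u,v\in\mathbb T$, puts $u$ within $1/8$ of one of $e^{\pm2\pi i/3}$. Since $\sqrt3-4/8>1$, every choice of unknowns in $\mathbb T$ violates some equation of (19) by at least $\delta$. These equations have non-negative coefficients, so they occur unchanged as rows of $B$.

Let the bundle have $N$ vertices, and fix any $H$ on it. The residues in Eqs. (7) and (8) sum to the number of children of the root, so their total over all trees is at most $N$. The constant term of $F$ also has modulus at most $N$. Each pole lies in $[1,N]$, being a positive integer and the square of an eigenvalue of a tree with fewer than $N$ edges.

Let $\varepsilon\le N$ be the largest modulus of a residue of $F$. For each column $j$, let $z_j$ be the weight of one copy of $\mathrm{Lk}(-j,j)$. By Eq. (9), every link in group $j$ has weight within $2\sqrt{2\varepsilon}\le3\sqrt\varepsilon$ of $z_j$. The residue at level $\nu_h$ then gives

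$$6\nu_h|(Bz)_h|\le\varepsilon+3N\sqrt\varepsilon\le4N\sqrt\varepsilon.$$

Some row has $|(Bz)_h|\ge\delta$, and hence $\varepsilon\ge\delta^2/N^2$.

Let $\lambda$ be a pole at which $\varepsilon$ is attained, and put $y=\lambda+i\delta^2/(4N^3)$. The other poles are at distance at least 4, so $|F(y)|\ge4N-N-N=2N$. Let $x$ be the square root of $y$ in the first quadrant, and put $\gamma=\operatorname{Im}x$. Then

$$|x|\le N,\qquad \frac{\delta^2}{8N^4}\le\gamma\le1,\qquad|T(x)|\ge2.$$

We have $\|(x-K)^{-1}\|\le1/\gamma$ and $\|\alpha\|^2,\|\beta\|^2\le N$. Every entry of $S(x)$ thus has modulus at most $2N/\gamma$, and Eq. (4) gives $|R_{ba}(x)|\ge\gamma^2/(4N^2)$.

On the other hand, $R_{ba}(x)=-i\int_0^\infty e^{ixt}U_{ba}(t)\,dt$. Splitting the integral at time $\tau$ gives

$$\frac{\gamma^3}{4N^2}\le\max_{0\le t\le\tau}|U_{ba}(t)|+e^{-\gamma\tau}.$$

Take $\tau=\gamma^{-1}\ln(8N^2/\gamma^3)=O(N^4\log N)$. The maximum is then at least $\gamma^3/(8N^2)=\Omega(N^{-14})$. Hence we have the following.

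**Result 5.** *There is a constant $C$ for which it is NP-hard to distinguish between two cases, given a bundle of depth two with $N$ vertices:*

1. *some chiral Hamiltonian has zero transfer between $a$ and $b$;*
2. *every chiral Hamiltonian has $|U_{ba}(t)|^2\ge N^{-C}$ at some time $0\le t\le N^C$.*

## VI. Conclusion and further work

For unions of paths, zero transfer is governed by one vanishing sum of phases for each path length. For series-parallel graphs, the possible conditions are exactly the systems of integer Laurent polynomial equations. Recognising the graphs that admit zero transfer is $\exists\mathbb R$-complete. A general characterisation, as sought in [8], therefore cannot be testable in polynomial time unless P = NP. It cannot even supply certificates checkable in polynomial time unless $\exists\mathbb R$ = NP.

Our constructions use vertices of large degree to obtain many distinct poles. We do not know whether universality holds for graphs of bounded degree, or whether the leakage in Result 5 can be raised to a constant. Complete classifications also remain possible for restricted families, such as the circulants studied in [9].

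## References

[1] E. Farhi and S. Gutmann, Phys. Rev. A **58**, 915 (1998).

[2] A. M. Childs, Phys. Rev. Lett. **102**, 180501 (2009).

[3] J. Vidal, R. Mosseri and B. Douçot, Phys. Rev. Lett. **81**, 5888 (1998).

[4] Z. Zimborás, M. Faccin, Z. Kádár, J. D. Whitfield, B. P. Lanyon and J. Biamonte, Sci. Rep. **3**, 2361 (2013).

[5] A. Sett, H. Pan, P. E. Falloon and J. B. Wang, *Zero transfer in continuous time quantum walks*, arXiv:1902.11115 (2019).

[6] G. Coutinho and C. Godsil, *Graph Spectra and Continuous Quantum Walks*, book manuscript (2021).

[7] M. Frigerio and M. G. A. Paris, *Swift chiral quantum walks*, arXiv:2207.05168 (2022).

[8] R. Chaves, B. O. Chagas and G. Coutinho, *Why and how to add direction to a quantum walk*, arXiv:2203.13857 (2022).

[9] X. Song and H. Lin, *Zero transfer on mixed graphs*, arXiv:2608.10643 (2026).

[10] N. E. Mnëv, in *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Mathematics **1346** (Springer, 1988), p. 527.

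[11] M. Kapovich and J. J. Millson, *Universality theorems for configuration spaces of planar linkages*, Topology **41**, 1051 (2002).

[12] L. Alon and M. Goresky, *Morse theory for discrete magnetic operators and nodal count distribution for graphs*, arXiv:2212.00830 (2022).

[13] M. Watanabe and A. J. Schwenk, *Integral starlike trees*, J. Austral. Math. Soc. A **28**, 120 (1979); P. Csikvári, *Integral trees of arbitrarily large diameters*, J. Algebraic Combin. **32**, 371 (2010).

[14] M. Schaefer, *Realizability of graphs and linkages*, in *Thirty Essays on Geometric Graph Theory* (Springer, 2013), p. 461.

[15] T. J. Schaefer, *The complexity of satisfiability problems*, Proc. 10th ACM STOC (1978), p. 216; M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979), problem LO4.
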